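# Time-Evolution of Geodesic Length in a Community with Member Turnover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the network of accumulated contacts in a community whose members arrive, meet at random and leave. We prove that its average geodesic length falls and later rises, and we locate the minimum. With $N$ members present at a time and branching number $\rho>1$, the minimum equals $\log_\rho N+\frac12\log_\rho\ln N+O(1)$. It is reached after a number of member lifetimes of order $\sqrt{\ln N}$. This holds for every lifetime distribution with a finite fourth moment, and that condition cannot be weakened. Around the minimum we obtain the limiting distance distribution. Up to an explicitly bounded rounding term, the average follows one universal curve, determined by Brownian motion killed at the ends of an interval.

## I. Introduction

The logs of Internet communities make it possible to watch a social network form. In an early study of this kind, Holme, Edling and Liljeros (2004) followed a dating community for 512 days. Among their main findings they list a minimum in the trajectory of the average geodesic length. Their data show its descending side. They argue that the length must rise again if the community outlives its members, but they do not derive the rise or say when it begins.

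Shrinking distances have since been observed widely (Leskovec, Kleinberg and Faloutsos 2005; Backstrom, Boldi et al. 2012). They have been proved for affiliation networks (Lattanzi and Sivakumar 2009) and for fixed pairs of vertices under preferential attachment (Jorritsma and Komjáthy 2022). Members never leave in those models, and the theorems do not describe a turning point.

For static random graphs more is known. Bollobás, Janson and Riordan (2007) give the leading order of distances for a general fixed kernel. Limit laws with integer precision are known for the configuration model (van der Hofstad, Hooghiemstra and Van Mieghem 2005), for rank-one graphs (van den Esker, van der Hofstad and Hooghiemstra 2008) and for intersection graphs with finitely many types (Barbour and Reinert 2011). We borrow their method of growing two neighbourhoods until they meet, and the form of our limit law is theirs.

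Those results do not locate the minimum. The leading order is flat there, so second-order precision is needed. It is needed in a regime where the spectral gap of the kernel closes, and a geodesic is no longer than the mixing time of the kernel, up to a constant factor. We obtain that precision here. To our knowledge this is the first derivation of the time, depth and shape of the geodesic minimum.

Section II describes the community. Section III states and proves the results, and Section IV discusses them.

## II. The model community

### A. Members and contacts

Members arrive as a Poisson process of rate $N$ on the whole time axis. Their lifetimes are independent copies of $L>0$, with $EL=1$ and $EL^2<\infty$. Thus $N$ members are present on average. From time $0$ on, any two members who are both present make contacts at rate $k/N$, with $k$ fixed. The graph $G_t$ contains everyone present at some time in $[0,t]$. Two members are adjacent if they have had a contact by time $t$.

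We identify a member with the interval $I\subset[0,t]$ during which she is present. The intervals form a Poisson process of intensity $N\mu$, where $\mu$ has total mass $t+1$. Members $I$ and $J$ are adjacent with probability $1-e^{-k|I\cap J|/N}$, independently over pairs. With $\kappa(y)=E(L-|y|)_+$,

$$\int 1_I(s)1_I(s')\,\mu(dI)=\kappa(s-s'),\qquad \int 1_I(s)|I|^p\,\mu(dI)\le EL^{p+1}. \tag{1}$$

Write $\langle f,g\rangle=\int_0^t fg$, and call $\|f\|=\int_0^t|f|$ the *mass* of $f$. Define

$$Tg(s)=k\int_0^t\kappa(s-s')g(s')\,ds',\qquad \rho=kEL^2,\qquad \sigma^2=\frac{EL^4}{6EL^2}.$$

The function $q=\kappa/EL^2$ is a bounded symmetric probability density of variance $\sigma^2$. So $T=\rho Q$, where $Q$ is the kernel of a random walk with step density $q$, killed on leaving $[0,t]$.

The norm $\rho_t$ of $T$ on $L^2[0,t]$ increases to $\rho$. We assume $\rho>1$ and fix $t_0$ with $\rho_{t_0}>1$. Throughout, $t\ge t_0$ and $N$ is large. Constants $c,C>0$ may change from line to line and do not depend on $N$ or $t$.

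Let $l_N(t)$ be the average distance over connected pairs in $G_t$. Its ensemble version $\ell_N(t)$ is the expected sum of these distances divided by the expected number of connected pairs. Add two *roots* $u,v$ with independent intervals of law $\mu/(t+1)$, and let $d$ be their distance. The Mecke formula (Last and Penrose 2017) gives

$$\ell_N(t)=E[d\mid d<\infty].$$

Counting paths gives

$$P(d\le n)\le\frac{k}{N(t+1)^2}\sum_{j<n}\langle1,T^j1\rangle\le\frac{C\rho_t^{\,n}}{Nt}. \tag{2}$$

### B. Ways to explore the network

We *process* a set of members by revealing its neighbours among the members not yet found. Roots count as found from the start. Pairs whose status has not been revealed keep their independent original law.

Let $F$ be the sum of the indicators of all members processed so far. The unfound members form a Poisson process of intensity $Ne^{-k\langle1_I,F\rangle/N}\mu(dI)$. Processing a set with indicator sum $f$ therefore finds a Poisson process of intensity

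$$k\,\chi(I)\langle1_I,f\rangle\,\mu(dI),\qquad 1-\tfrac kN\|F+f\|\le\chi\le1 .$$

We call the step *calm* if $\|F+f\|\le N^{0.9}$. Then $\chi\ge1-\varepsilon$, where $\varepsilon=kN^{-0.1}$. Inside a probability or expectation, "calm" means that all steps involved are calm.

An *exploration* starts from a root, $\Gamma_0=\{I\}$, and obtains $\Gamma_{j+1}$ by processing $\Gamma_j$. Put $f_j=\sum_{I\in\Gamma_j}1_I$. By (1),

$$E[f_{j+1}\mid\text{past}]\le Tf_j, \tag{3}$$

and in a calm step the left side is at least $(1-\varepsilon)Tf_j$. For $g\ge0$ define the monotone map

$$\Psi g(s)=(1-\varepsilon)k\int1_I(s)\bigl(1-e^{-\langle1_I,g\rangle}\bigr)\mu(dI).$$

Iterating the Laplace functional of the Poisson process gives

$$E\bigl[e^{-\langle f_{j+r},g\rangle};\text{calm}\mid\text{past up to }\Gamma_j\bigr]\le e^{-\langle f_j,\Psi^rg\rangle}. \tag{4}$$

These statements remain true conditionally on any earlier explorations.

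### C. Comparisons with other networks

Britton and Lindholm (2010) study networks in populations with births and deaths. In our graph departed members and their contacts are retained, as in a community log. Exponential lifetimes, reported for MySpace by Ribeiro, Gauvin et al. (2010), give $\rho=2k$ and $\sigma^2=2$. The graph is also a one-dimensional spatial graph. Lüchtrath (2024) bounds distances in spatial graphs of fixed density, whereas our density diverges.

The mean number of contacts per vertex is $kt/(t+1)$. It rises and saturates, as the average degree did in the dating community. The mean excess degree, $\langle1,T1\rangle/t$, falls short of $\rho$ by a term of order $1/t$. Inserting it in the usual random-graph estimate (Newman, Strogatz and Watts 2001) gives roughly $\log_\rho(Nt)+c\ln N/t$, which is smallest at $t$ of order $\ln N$. We show that this heuristic gives the wrong time scale.

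## III. Statistical analysis

Let $\ell_N^*=\inf_{t\ge t_0}\ell_N(t)$.

**Theorem 1.**

(a) If $EL^4<\infty$, then
$$\ell_N^*=\log_\rho N+\tfrac12\log_\rho\ln N+O(1).$$
For every $B>0$ there are $0<x_1<x_2<\infty$ such that, for large $N$, every $t\ge t_0$ with $\ell_N(t)\le\ell^*_N+B$ satisfies $x_1\le t/\sqrt{\ln N}\le x_2$.

(b) If $EL^4=\infty$, then $\ell_N^*-\log_\rho N-\frac12\log_\rho\ln N\to\infty$.

To describe the shape of the minimum, put

$$\nu=\log_\rho N,\qquad \tau=\sigma\sqrt\nu,\qquad n_*=\log_\rho(N\tau),$$

and define

$$H_x(\alpha,\beta)=\frac2x\sum_{j\ge1}e^{-\pi^2j^2/(2x^2)}\sin(\pi j\alpha)\sin(\pi j\beta),\qquad \Phi(x)=-\int_0^1\!\!\int_0^1\ln H_x\,d\alpha\,d\beta .$$

Here $H_x(\alpha,\beta)$ is the time-one density from $x\alpha$ to $x\beta$ of Brownian motion killed outside $[0,x]$.

We also need a branching process. Let $Z_0=L$. Given $Z_j$, let $Z_{j+1}$ be the sum of a Poisson$(kZ_j)$ number of independent size-biased lifetimes. When $EL^3<\infty$, the martingale $\rho^{-j}Z_j$ is bounded in $L^2$, and its limit $W$ has mean one. With independent copies $W,W'$ and independent uniform $\alpha,\beta\in(0,1)$, set

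$$Y=\frac{k}{\rho-1}\,WW'H_x(\alpha,\beta).$$

**Theorem 2.** Let $EL^4<\infty$ and $t/\tau\to x\in(0,\infty)$.

(a) For integers $n$ with $n-n_*$ bounded,
$$P(d>n)=E\exp(-\rho^{\,n-n_*}Y)+o(1).$$

(b) We have
$$\Bigl|\ell_N(t)-n_*-c_*-\frac{\Phi(x)}{\ln\rho}\Bigr|\le\Delta_\rho+o(1),$$
where, with $\gamma$ Euler's constant and $z_j=2\pi^2j/\ln\rho$,
$$c_*=\frac12+\frac{\ln\frac{\rho-1}{k}-\gamma-2E[\ln W\mid W>0]}{\ln\rho},\qquad \Delta_\rho=\sum_{j\ge1}\frac1{\pi j}\sqrt{\frac{z_j}{\sinh z_j}}.$$

(c) $l_N(t)-\ell_N(t)\to0$ in probability. The same holds if the average is taken within the giant component.

The term $\Delta_\rho$ arises because distances are integers. It is below $0.02$ for $\rho\le10$.

The curve $\Phi$ does not depend on $k$ or on the lifetime law. Bounding $H_x$ by the free Gaussian density gives the first inequality below. Jensen's inequality and $\iint H_x\le e^{-\pi^2/(2x^2)}/x$ give the second:

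$$\Phi(x)\ge\frac{x^2}{12}+\frac12\ln2\pi,\qquad \Phi(x)\ge\frac{\pi^2}{2x^2}+\ln x. \tag{5}$$

So $\Phi$ diverges at both ends.

Subsections A–C use only $EL^2<\infty$. Subsections D–G work under the assumptions of Theorem 2, and there constants may depend on $x$.

### A. Neighbourhoods either die out or grow

**Lemma 1.** There is $\lambda>1$ such that, for an exploration from any root $I$ and any $m\ge1$,

$$P(\Gamma_m=\emptyset,\ \text{calm})\le e^{-c|I|},\qquad P(\Gamma_{2m}\ne\emptyset,\ \|f_{2m}\|\le\lambda^m,\ \text{calm})\le Ce^{-cm}.$$

*Proof.* Let $h_0$ be the principal eigenfunction of $T$ on $[0,t_0]$, with maximum one, extended by zero. By the Perron–Frobenius theorem it is continuous and strictly positive on $[0,t_0]$. Put

$$g_0(s)=\sup_{0\le y\le t-t_0}h_0(s-y).$$

Then $c\le g_0\le1$ on $[0,t]$, and $Tg_0\ge\rho_{t_0}g_0$. Moreover,

$$\Psi(\theta g_0)\ge(1-\varepsilon)\bigl(\theta Tg_0-kE[L(\theta L-1+e^{-\theta L})]\bigr).$$

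The expectation is $o(\theta)$ as $\theta\to0$, by dominated convergence. Hence there are $\lambda>1$ and $\theta_0>0$ with

$$\Psi(\theta g_0)\ge\lambda\theta g_0\qquad(0\le\theta\le\theta_0). \tag{6}$$

Let $w_j=\langle f_j,g_0\rangle$. By (4), $E[e^{-\theta_0w_m};\text{calm}]\le e^{-\theta_0w_0}$, which proves the first claim.

Now let $V_j=e^{-\theta_0w_j}1\{\Gamma_j\neq\emptyset\}$. The next generation is empty with probability at least $e^{-k\|f_j\|}$. So in a calm step from a nonempty generation,

$$E[V_{j+1}\mid\text{past}]\le e^{-\lambda\theta_0w_j}-e^{-k\|f_j\|}\le(1-c)V_j .$$

If $w_j\ge1$, the last inequality follows from $\lambda>1$. If $w_j<1$, it follows from $\|f_j\|\le C$. Thus $E[V_m;\text{calm}]\le e^{-cm}$. By (4) and (6),

$$E\bigl[e^{-\theta_0\lambda^{-m}w_{2m}};\ \Gamma_m\ne\emptyset,\ \text{calm}\bigr]\le e^{-cm}.$$

On the event in the second claim, the integrand is at least $e^{-\theta_0}$. ∎

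### B. Large neighbourhoods merge

**Lemma 2.** For $t\le(\ln N)^{3/4}$ and any root intervals $I,J$,

$$P(C\ln N<d<\infty)\le N^{-3},\qquad P(d<\infty)\ge(1-e^{-c|I|})(1-e^{-c|J|})-N^{-3}.$$

The probability that the roots lie in different components, each with more than $N^{0.7}$ members, tends to zero.

*Proof.* Put $R=N^{0.6}$. Choose $m=O(\ln N)$ so large that $\lambda^m\ge R$ and the second bound of Lemma 1 is at most $N^{-4}$.

Explore from $u$, and then from $v$. Stop each exploration when it dies, reaches a generation of mass at least $R$, or completes $2m$ steps. All steps are calm. Except with probability $2N^{-4}$, each exploration dies or reaches mass $R$.

If an exploration dies, a path can leave its found set only by entering the set found from the other root. Hence $d\le4m+1$ or $d=\infty$. In the second case the found set is a whole component. The expected size of a found set is at most $1+2mkR=o(N^{0.7})$.

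Suppose instead that both explorations reach mass $R$. Fix $\delta\le t_0/2$ with $\kappa(2\delta)>0$, and split $[0,t]$ into equal cells of length between $\delta/2$ and $\delta$. From the last generation of $v$, retain a subset of mass between $R$ and $R+t$. It has mass at least $cR/t$ on some cell. The last generation of $u$ has mass at least $cR/t$ on some cell too, which we call the target.

Suppose the retained set has mass at least $y\le R$ on the current cell, and process it. By (1), the number of newly found members who cover both this cell and a chosen adjacent cell is Poisson with mean at least $cy$. Except with probability $e^{-cy}$, we can retain $\lceil c'y\rceil$ of them, for a small constant $c'$. They have mass at least $c'\delta y/2$ on the adjacent cell. These steps are calm.

Move to the target in $O(t)$ such steps, taking at least one. Since $t=o(\ln N)$, we have $y\ge N^{0.6-o(1)}$ throughout. We end with $N^{0.6-o(1)}$ members covering the target. Their contacts with the last generation of $u$ are unrevealed. The probability that there are none is at most $\exp(-N^{0.2-o(1)})$. Otherwise $d\le4m+O(t)$.

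This proves the first and third claims. The second follows from the first bound of Lemma 1, applied to each exploration in turn. ∎

### C. Geodesics are long at early and at late times

**Lemma 3.** Let $\bar t=\min\{t,(\ln N)^{3/4}\}$. For all $t\ge t_0$,

$$\ell_N(t)\ge\frac{\ln(N\bar t)}{\ln\rho_t}-C.$$

Furthermore, $\psi(t)=t^2\ln(\rho/\rho_t)$ is bounded below by a positive constant. If $EL^4=\infty$, then $\psi(t)\to\infty$.

*Proof.* Place $\lfloor t/\bar t\rfloor$ disjoint windows of length $\bar t$ in $[0,t]$. In each window, count the pairs of members who both arrive in it and are connected by contacts made in it. By stationarity and Lemma 2, the expected count is at least $c(N\bar t)^2$. No pair is counted twice, so $P(d<\infty)\ge c\bar t/t$. With (2),

$$P(d\le n\mid d<\infty)\le C\rho_t^{\,n}/(N\bar t).$$

Summing this geometric bound proves the first claim.

Let $g$ be supported in $[0,t]$ with unit $L^2$ norm. Its Fourier transform satisfies $|\hat g|^2\le t$. Hence at most half of its Plancherel mass lies in $|\omega|\le\pi/(2t)$, and

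$$1-\rho_t/\rho\ge\tfrac12\inf_{|\omega|\ge\pi/(2t)}\bigl(1-\hat q(\omega)\bigr).$$

Since $q$ is a density, $\hat q$ stays away from one outside any neighbourhood of zero. By Fatou's lemma, $\liminf_{\omega\to0}(1-\hat q(\omega))/\omega^2\ge\sigma^2/2$, also when $\sigma=\infty$. Both claims about $\psi$ follow. ∎

### D. Neighbourhoods spread like a killed random walk

From now on $t/\tau\to x$, so $\nu$ is of order $t^2$. We use three standard facts about a centred walk with bounded step density and finite variance. The first two are the local limit theorem for densities (Feller 1971, Ch. XV) and Donsker's theorem. The third is the gambler's ruin estimate (Lawler and Limic 2010, Sec. 5.1): a walk from $s\ge0$ stays nonnegative for $m$ steps with probability at most $C(1+s)/\sqrt m$. They give

$$Q^m(s,s')\le \frac C{\sqrt m},\qquad Q^m1(s)\le \frac{C(1+\min\{s,t-s\})}{\sqrt m}. \tag{7}$$

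If $m\sigma^2/t^2\to y^{-2}\in(0,\infty)$, they also give

$$t\,Q^m(\alpha t,\beta t)\to yH_y(\alpha,\beta), \tag{8}$$

uniformly for $\alpha,\beta\in[\delta,1-\delta]$.

To see (8), split off the last $\eta m$ steps. A path that exits during them and ends at $\beta t$ has range at least $\delta t/2$ in one half of this stretch. That has limiting probability at most $Ce^{-c\delta^2/\eta}$, while the other half has density at most $C/\sqrt{\eta m}$. The killing in this stretch can thus be ignored as $\eta\to0$. Apply the local limit theorem to the stretch and Donsker's theorem to the earlier steps.

The next lemma supplies a substitute for the principal eigenfunction. Let $\varphi(s)=\sin(\pi s/t)$ on $[0,t]$, extended by zero, and let $h=Q\varphi$.

**Lemma 4.** There is $\theta_1>0$ such that the following hold on $[0,t]$.

(a) $c(\varphi+1/t)\le h\le\min\{1,\varphi+C/t\}$, and $Qh\ge(1-C/t^2)h$.

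(b) For $r_1=\lfloor\nu/10\rfloor$, we have $Q^{r_1}(s,s')\ge c\,h(s)h(s')/t$.

(c) For $r\le\nu$ and $\theta\le\theta_1$, we have $\Psi^r(\theta\rho^{-r}h)\ge c\theta h$.

*Proof.* (a) For $s\in[0,t]$ and all real $y$,

$$\varphi(s+y)+\varphi(s-y)\ge(2-\pi^2y^2/t^2)\varphi(s).$$

For $|y|\le t$, the left side is at least $2\cos(\pi y/t)\varphi(s)$. For $|y|>t$, the right side is nonpositive. Averaging over $q$ gives $Q\varphi\ge(1-C/t^2)\varphi$. Applying $Q$ gives the same inequality for $h$.

From any starting point, one step lands a fixed distance inside $[0,t]$ with probability at least $c$. Hence $h\ge c/t$. The upper bound holds because $\varphi\le1$ and $\varphi$ is $\pi/t$-Lipschitz.

(b) Let $m=\lfloor r_1/3\rfloor$ and $S=[\delta t,(1-\delta)t]$. By (a) and (7), $Q^mh\ge c_1h$ and $Q^m1\le Ch$, with constants independent of $\delta$. Outside $S$ we have $h\le4\delta$ for large $N$. Therefore

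$$Q^m1_S\ge Q^m(h1_S)\ge(c_1-4C\delta)h\ge ch$$

for a small fixed $\delta$. By (8), $Q^{r_1-2m}\ge c/t$ on $S\times S$. Composing the three kernels and using symmetry proves (b).

(c) If $s\in I$, then (a) gives

$$\langle1_I,h\rangle^2\le|I|^2\bigl(\varphi(s)+C(1+|I|)/t\bigr).$$

By (1) and $EL^4<\infty$, it follows that $\int1_I(s)\langle1_I,h\rangle^2\mu(dI)\le Ch(s)$. Since $1-e^{-y}\ge y-y^2/2$ and $\varepsilon\le t^{-2}$,

$$\Psi(\theta h)\ge\rho\theta(1-C\theta-C/t^2)h .$$

Iterate this from $\theta\rho^{-r}$. The loss factors multiply to at least

$$\prod_{i<r}(1-C\theta\rho^{i-r}-C/t^2)\ge c,$$

because $\theta_1$ is small and $r=O(t^2)$. ∎

### E. Long geodesics are rare

A limit law alone does not control an average, so we need a tail estimate.

**Lemma 5.** The variables $(d-n_*)1\{d<\infty\}$ are uniformly integrable.

*Proof.* The lower tail is exponential by (2). For the upper tail, call an integer $m$ *admissible* if

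$$1\le m\le c_2\ln t\qquad\text{or}\qquad 2\log_\lambda t\le m\le\nu/100,$$

where $c_2$ is a small constant. Put $r=\lceil n_*/2\rceil$ and $a=r+2m$. Explore $a$ generations from $u$ and then $a$ generations from $v$. By (3) and Markov's inequality, all steps are calm except with probability $N^{-0.3}$, which is at most $e^{-cm}$.

*Step 1.* Except with probability $Ce^{-cm}$, each exploration satisfies

$$\Gamma_{2m}=\emptyset\qquad\text{or}\qquad\langle f_{2m},h\rangle\ge c\lambda^{m/2}. \tag{9}$$

By Lemma 1 we may assume $\|f_{2m}\|>\lambda^m$. If $m\ge2\log_\lambda t$, then (9) follows from $h\ge c/t$.

Otherwise put $\eta=\lambda^{-m/2}\ge1/t$. Except with probability $C\eta$, the root interval is at least $2\eta t$ from both ends of $[0,t]$. On that event, (3) and Chebyshev's inequality bound the expected mass of $f_{2m}$ within $\eta t$ of the ends by

$$2m\sigma^2\rho^{2m}/(\eta t)^2\le Ce^{-m},$$

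provided $c_2$ is small. So that mass is below $1/2$, except with probability $Ce^{-m}$. Elsewhere $h\ge c\eta$, and (9) follows.

If either exploration has died by generation $2m$, then $d\le2a+1$ or $d=\infty$. Assume from here on that both satisfy the second alternative in (9).

*Step 2.* By (4) and Lemma 4(c), the conditional probability that the steps from $u$ are calm and $\langle f^u_a,h\rangle\le\rho^r$ is at most

$$e^{\theta_1}\exp\bigl(-c\langle f^u_{2m},h\rangle\bigr)\le Ce^{-cm}.$$

*Step 3.* Suppose $\langle f^u_a,h\rangle>\rho^r$. Scale $(k/N)f_a^u$ down to a function $g$ with $\langle g,h\rangle=k\rho^r/N$. Since $h\ge c/t$, we have $\|g\|\le N^{-1/2+o(1)}$.

For every $g'\ge0$,

$$(1-\varepsilon)(1-\|g'\|)Tg'\le\Psi g'\le Tg'.$$

The first $r_1$ iterates of $g$ thus have mass at most $N^{-0.3}$. By Lemma 4(b) and $\rho^{2r}\ge N\tau$,

$$\Psi^{r_1}g\ge\tfrac12T^{r_1}g\ge\frac{c\rho^{r_1+r}}{Nt}\,h\ge\theta\rho^{-(r-r_1)}h$$

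for a small constant $\theta$. Lemma 4(c) now gives $\Psi^rg\ge ch$.

Given both explorations, the probability of no contact between $\Gamma^u_a$ and $\Gamma_a^v$ is at most $e^{-\langle f_a^v,g\rangle}$. By (4), its conditional expectation on calm steps is at most $\exp(-c\langle f^v_{2m},h\rangle)\le Ce^{-cm}$.

We have shown, for admissible $m$, that

$$P(n_*+4m+3<d<\infty)\le Ce^{-cm}.$$

For every $j$ with $7\le j\le C\ln N$ there is an admissible $m\ge cj$ with $4m+3\le j$. Hence $P(n_*+j<d<\infty)\le Ce^{-cj}$ in this range.

Finally, a finite distance is less than the number of vertices. By Lemma 2 and Cauchy–Schwarz,

$$E[d;\,C\ln N<d<\infty]\le CNt\,N^{-3/2}\to0 .\qquad∎$$

### F. The limit law of the geodesic length

*Proof of Theorem 2(a).* Let $a=\lfloor(n-1)/2\rfloor$ and $b=n-1-a$. Explore $a$ generations from $u$, and then $b$ generations from $v$. With probability $1-o(1)$ all steps are calm, and $v$ is not adjacent to any member processed from $u$.

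On this event, $d\le n$ holds exactly when $\Gamma_a^u$ has a contact with some $\Gamma^v_i$, $i\le b$. Such a contact clearly gives $d\le n$. Conversely, take the last vertex of a geodesic that was found from $u$. It lies in $\Gamma^u_a$, and the next vertex is within $b$ steps of $v$ in the remaining graph. These contacts are unrevealed, so

$$P(d>n)=Ee^{-X}+o(1),\qquad X=\frac kN\sum_{i\le b}\langle f_a^u,f_i^v\rangle . \tag{10}$$

Fix a large integer $M$. We will let $N\to\infty$ first and then $M\to\infty$. By (3), the terms with $i\le b-M$ have total expectation at most $C\rho^{a+b-M}/(Nt)=O(\rho^{-M})$.

For the other terms we use the following estimate. Let $\nu/4\le i\le\nu$, and let $g\ge0$ be fixed before an exploration starts and be independent of its root. Then

$$E\Bigl[\bigl|\langle f_i,g\rangle-\langle f_M,T^{i-M}g\rangle\bigr|;\text{calm}\Bigr]\le\frac{C\rho^i\|g\|}{\sqrt\nu}\bigl(\rho^{-M/2}+o(1)\bigr). \tag{11}$$

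To prove it, consider $U_j=\langle f_j,T^{i-j}g\rangle$, stopped before the first step that is not calm. By (3) and its lower counterpart, its total expected drift is at most $i\varepsilon\rho^i\|g\|$ in absolute value. The conditional variance of $U_{j+1}$ is at most

$$k\int\langle1_I,f_j\rangle\langle1_I,T^{i-j-1}g\rangle^2\mu(dI)\le\frac{C\|f_j\|\rho^{2(i-j)}\|g\|^2}{i-j}.$$

Here we used (1) and (7) for $j<i-1$, and $\langle1_I,g\rangle\le\|g\|$ for $j=i-1$. Since $E\|f_j\|\le\rho^j$, the variances for $M\le j<i$ sum to at most $C\rho^{2i-M}\|g\|^2/\nu$. This proves (11).

First apply (11) to the exploration from $v$, with $g=f_a^u$. This replaces $f_i^v$ in (10) by $T^{i-M}f^v_M$.

Next write

$$\langle f^u_a,T^{i-M}f_M^v\rangle=\int_0^t f_M^v(s)\,\langle f^u_a,T^{i-M}(\cdot,s)\rangle\,ds .$$

Apply (11) to the exploration from $u$, with the deterministic functions $T^{i-M}(\cdot,s)$, whose masses are at most $\rho^{i-M}$. We may integrate the errors over $s$, because the conditional mean of $f_M^v(s)$ given that exploration is at most $\rho^M/(t+1)$.

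Since $\rho^{a+b}=O(N\sqrt\nu)$, we obtain

$$X=\frac kN\sum_{b-M<i\le b}\langle f_M^u,T^{a+i-2M}f_M^v\rangle+\text{error}, \tag{12}$$

where the error has mean absolute value $O(\rho^{-M/2})+o(1)$ on calm steps.

For fixed $M$, the root positions divided by $t$ converge to independent uniform variables $\alpha,\beta$. With probability $1-o(1)$, the first $M$ generations meet neither end of $[0,t]$ and lose no member to the factor $\chi$. They can therefore be coupled with independent branching processes on the whole line.

By translation invariance, these processes, seen from their roots, are asymptotically independent of $\alpha,\beta$. Their spatial extents are tight. The masses of their $M$th generations are independent copies $Z_M,Z_M'$.

By (8), the kernel in (12) equals $\rho^{a+i-2M}(H_x(\alpha,\beta)+o(1))/\tau$ on the supports. Summing over $i$, and dividing by the bounded factor $\rho^{n-n_*}$, the main term converges in law to

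$$\frac{k(1-\rho^{-M})}{\rho-1}\,\frac{Z_M}{\rho^M}\,\frac{Z'_M}{\rho^M}\,H_x(\alpha,\beta).$$

Let $M\to\infty$ and use (10). ∎

### G. Evolution of the average geodesic length

*Proof of Theorem 2(b).* By part (a) and Lemma 5,

$$P(d<\infty)\to P(Y>0)=P(W>0)^2>0.$$

Let $\mathcal E$ be an independent standard exponential variable. Conditionally on $Y>0$, put $D=n_*+\log_\rho(\mathcal E/Y)$. Then

$$P(\lceil D\rceil>n)=E\bigl[\exp(-\rho^{n-n_*}Y)\mid Y>0\bigr].$$

Pass to any subsequence on which the fractional part of $n_*$ converges. Part (a) and uniform integrability give

$$\ell_N(t)=E\lceil D\rceil+o(1).$$

They also show that $D$ is integrable, and hence so is each of its independent summands. Since $E\ln\mathcal E=-\gamma$,

$$ED+\tfrac12=n_*+c_*+\Phi(x)/\ln\rho .$$

The rounding error has the boundedly convergent Fourier series

$$\lceil D\rceil-D-\frac12=\sum_{j\ge1}\frac{\sin2\pi jD}{\pi j}.$$

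By the independence of $\mathcal E$ and the formula for the modulus of the gamma function,

$$|Ee^{2\pi\mathrm{i}jD}|\le|\Gamma(1+2\pi\mathrm{i}j/\ln\rho)|=\sqrt{z_j/\sinh z_j}.$$

Summing gives the bound $\Delta_\rho$. ∎

*Proof of Theorem 2(c).* Let $R_n$ be the number of ordered pairs at distance greater than $n$, including disconnected pairs, divided by $N^2(t+1)^2$. Then $ER_n=P(d>n)$. Up to $o(1)$, $ER_n^2$ is the probability that two independent pairs of roots are both at distance greater than $n$.

Run the explorations of Subsection F for the first pair, and then for the second. If both distances exceed $n$, neither pair has a contact of the kind counted in (10). The two sets of possible contacts are disjoint and unrevealed.

The derivation of the limit of $X$ used only the bounds on $\chi$. It therefore applies to the second pair conditionally on the first, outside an event of probability $o(1)$. Thus

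$$ER_n^2\le(ER_n)^2+o(1).$$

So the empirical distance distribution concentrates in every bounded window around $n_*$. By Lemma 5, pairs outside a large window contribute arbitrarily little, in expectation, to the normalized number of connected pairs and to the normalized sum of $d-n_*$. Hence $l_N(t)-\ell_N(t)\to0$ in probability.

By the last claim of Lemma 2, for each $\eta>0$ there is with high probability at most one component containing a fraction $\eta$ of the vertices. Connected pairs outside the largest component are therefore a vanishing fraction of all pairs. By Lemma 5, removing them changes the average by $o(1)$ in probability. ∎

*Proof of Theorem 1.* Put $y=t/\sqrt{\ln N}$. For $t\le(\ln N)^{3/4}$, Lemma 3 gives

$$\ell_N(t)-\log_\rho\bigl(N\sqrt{\ln N}\bigr)\ge\log_\rho y+\frac{c\,\psi(t)}{y^2}-C. \tag{13}$$

For all larger $t$, the left side is at least $\frac14\log_\rho\ln N-C$.

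Since $\psi\ge c$, the right side of (13) is bounded below. It diverges as $y\to0$ or $y\to\infty$. If $EL^4<\infty$, Theorem 2(b) shows that the left side is bounded at $t=\tau$. This proves (a).

If $EL^4=\infty$, minimizing over $y$ bounds the right side of (13) below by $\frac12\log_\rho\psi(t)-C$, which diverges with $t$. For bounded $t$, the right side diverges with $N$. This proves (b). ∎

Two consequences follow when $EL^4<\infty$. First, if $\ell_N(t_N)=\ell_N^*+o(1)$, then every limit point $x$ of $t_N/\tau$ satisfies

$$\Phi(x)\le\inf\Phi+2\Delta_\rho\ln\rho .$$

Second, the dip is visible in a single history of the community. By (5) and Theorem 2, for every $B$ there are $x_1<1<x_2$ such that, with probability tending to one, both $l_N(x_1\tau)$ and $l_N(x_2\tau)$ exceed $l_N(\tau)+B$.

## IV. Summary and conclusions

We have shown that random contacts and member turnover are enough to produce the geodesic minimum that Holme, Edling and Liljeros anticipated. Our findings are as follows.

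- **The minimum comes after order $\sqrt{\ln N}$ lifetimes.** This is much earlier than a balance of network size against average degree suggests. Distances are governed by $\rho_t$, which approaches its limit at rate $t^{-2}$, while the average degree does so at rate $t^{-1}$.
- **The turning point is a diffusion time.** The dates of the contacts along a path perform a random walk, and a geodesic has about $\nu$ steps. While $t\ll\sigma\sqrt\nu$, the ends of the record cut off most paths. When $t\gg\sigma\sqrt\nu$, typical members belong to periods too far apart for such a walk to bridge easily.
- **The shape is universal.** Up to the rounding term, the contact rate and the lifetime law only shift and rescale the curve $\Phi$.
- **The moment condition is exact.** Among lifetimes of finite variance, the minimum is $\log_\rho(N\sqrt{\ln N})+O(1)$ if and only if the fourth moment is finite.

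These are asymptotic theorems about a model, and we have not fitted them to data. The model has constant expected size and no partner preferences, and we make no claim about the disassortative mixing or the clustering minimum of the dating community. The statement over all times in Theorem 1 concerns the ensemble average. Locating the minimum for lifetimes with an infinite fourth moment remains open.

## References

Backstrom, L., P. Boldi, et al. (2012). "Four degrees of separation." *Proceedings of ACM Web Science 2012*.

Barbour, A. D. and G. Reinert (2011). "The shortest distance in random multi-type intersection graphs." *Random Structures & Algorithms* **39**: 179–209.

Bollobás, B., S. Janson and O. Riordan (2007). "The phase transition in inhomogeneous random graphs." *Random Structures & Algorithms* **31**: 3–122.

Britton, T. and M. Lindholm (2010). "Dynamic random networks in dynamic populations." *Journal of Statistical Physics* **139**: 518–535.

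van den Esker, H., R. van der Hofstad and G. Hooghiemstra (2008). "Universality for the distance in finite variance random graphs." *Journal of Statistical Physics* **133**: 169–202.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. New York, Wiley.

van der Hofstad, R., G. Hooghiemstra and P. Van Mieghem (2005). "Distances in random graphs with finite variance degrees." *Random Structures & Algorithms* **27**: 76–123.

Holme, P., C. R. Edling and F. Liljeros (2004). "Structure and time evolution of an Internet dating community." *Social Networks* **26**: 155–174. arXiv:cond-mat/0210514.

Jorritsma, J. and J. Komjáthy (2022). "Distance evolutions in growing preferential attachment graphs." *Annals of Applied Probability* **32**.

Last, G. and M. Penrose (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Lattanzi, S. and D. Sivakumar (2009). "Affiliation networks." *Proceedings of STOC 2009*: 427–434.

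Lawler, G. F. and V. Limic (2010). *Random Walk: A Modern Introduction*. Cambridge University Press.

Leskovec, J., J. Kleinberg and C. Faloutsos (2005). "Graphs over time: densification laws, shrinking diameters and possible explanations." *Proceedings of KDD 2005*: 177–187.

Lüchtrath, L. (2024). "All spatial random graphs with weak long-range effects have chemical distance comparable to Euclidean distance." arXiv:2412.12796.

Newman, M. E. J., S. H. Strogatz and D. J. Watts (2001). "Random graphs with arbitrary degree distributions and their applications." *Physical Review E* **64**: 026118.

Ribeiro, B., W. Gauvin, et al. (2010). "On MySpace account spans and double Pareto-like distribution of friends." *IEEE INFOCOM Workshops 2010*.
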